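\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill $\Box$ \bigskip}

\title{Unbounded Solutions and Chaos\\ for Rational Systems in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The system $x_{n+1}=x_n/y_n$, $y_{n+1}=x_n+\gamma y_n$ with $0<\gamma<1$ is equivalent to May's host--parasitoid model. A conjecture dating from 1996 asserts that $\{x_n\}$ is always bounded. This is the case that was left open in the boundedness classification of the 2401 rational systems in the plane. We prove that the conjecture is false for every $\gamma\in(0,1)$. All solutions satisfy $x_n,y_n=O(\gamma^{-\sqrt{n/2}})$, and this rate is attained on a set of initial points of Hausdorff dimension two. The interval between large outbreaks can grow by at most one at a time, and every sequence of long intervals whose consecutive terms differ by at most one occurs. As an application, a rational system with twelve positive parameters and a unique, asymptotically stable equilibrium can have chaotic solutions together with arbitrarily many attracting cycles.
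\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

Consider the system of difference equations
\begin{equation}
\label{eq:main}
\left\{
\begin{array}{rcl}
x_{n+1}&=&\displaystyle\frac{x_n}{y_n}\\[3mm]
y_{n+1}&=&x_n+\gamma\,y_n
\end{array}
\right. ,
\qquad n=0,1,2,\ldots,\qquad x_0,\,y_0>0 .
\end{equation}
If $\gamma\ge1$, then $y_n$ increases and eventually exceeds $1$, so $x_n\to0$. From now on we assume
$$
0<\gamma<1,\qquad \alpha:=1/\gamma,\qquad g:=\log\alpha .
$$
The sequence $P_n=\alpha x_n$ then solves
$$
P_{n+1}=\frac{\alpha P_n^2}{(1+P_n)\,P_{n-1}},
$$
which is known as May's host--parasitoid equation \cite{May}. The equilibrium $(1-\gamma,1)$ of (\ref{eq:main}) is non-hyperbolic. Its stability was studied with KAM theory by Ladas, Tzanetopoulos and Tovbis \cite{LTT}, and Sizer \cite{Sizer} found periodic solutions of each period $p\ge7$ for suitable $\alpha$. A conjecture that originates in \cite{LTT} and is restated in \cite{ACLR} says that \emph{$\{x_n\}$ is bounded for every solution of (\ref{eq:main})}.

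System (\ref{eq:main}) is case \#$(6,25)$ of the general rational system
\begin{equation}
\label{eq:general}
x_{n+1}=\frac{\alpha_1+\beta_1x_n+\gamma_1y_n}{A_1+B_1x_n+C_1y_n},
\qquad
y_{n+1}=\frac{\alpha_2+\beta_2x_n+\gamma_2y_n}{A_2+B_2x_n+C_2y_n}
\end{equation}
with nonnegative parameters. Camouzis, Kulenovi\'c, Ladas and Merino \cite{CKLM} proposed to determine the global behavior of the 2401 cases of (\ref{eq:general}) that arise according to which parameters vanish. In the competitive cases one can use the convergence theorems for monotone planar maps \cite{Smith}, and the invariant curves of Kulenovi\'c and Merino \cite{KM} describe basins of attraction even at non-hyperbolic equilibria. When $y_{n+1}=x_n$ and the first equation has positive parameters, Basu and Merino \cite{BM} proved that every solution converges to the equilibrium or to a period-two solution.

The first question about each case is whether its solutions are bounded. In 2012 Lugo and Palladino \cite{LP} settled case \#$(8,30)$ and reported that (\ref{eq:main}) was the only case left. We know of no later solution. Our first theorem decides this case and disproves the conjecture. The four theorems of this section are proved in Section \ref{sec:proofs}.

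\begin{theorem}
\label{th:unbounded}
For every $\gamma\in(0,1)$, system (\ref{eq:main}) has solutions with both components unbounded. More precisely, let $\mathcal E$ be the set of initial points whose solution visits each compact subset of $(0,\infty)^2$ only finitely often and satisfies
\begin{equation}
\label{eq:rates}
\limsup_{n\to\infty}\frac{x_n}{\alpha^{\sqrt{n/2}}}>0,\qquad
\limsup_{n\to\infty}\frac{y_n}{\alpha^{\sqrt{n/2}}}>0,\qquad
\liminf_{n\to\infty}\frac{\log x_n}{n}=-\frac g4 .
\end{equation}
Then $\mathcal E$ has Hausdorff dimension two.
\end{theorem}

Large solutions consist of short bursts separated by long periods in which $x_n$ is very small. The next result describes the timing of the bursts. The map of (\ref{eq:main}) is a diffeomorphism of $(0,\infty)^2$, so we regard solutions as defined for all $n\in\mathbb Z$. An integer $t$ is an \emph{outbreak} of a solution if
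$$
x_{t-1}\le 7\alpha<x_t ,
$$
and its \emph{strength} is $\log(x_t/x_{t-1})$. The threshold $7\alpha$ is chosen for convenience. Unless stated otherwise, constants implied by $O(\cdot)$ depend only on $\gamma$.

\begin{theorem}
\label{th:outbreaks}
There are constants $V$ and $L$, depending only on $\gamma$, with the following properties.
\begin{itemize}
\item[\rm(A)] Let $t$ be an outbreak of strength $s\ge V$ of a solution of (\ref{eq:main}). Then there are a last outbreak $t_-$ before $t$ and a first outbreak $t_+$ after $t$. Both have strength $s+O(1)$, and
$$
t_+-t=2s/g+O(1),\qquad t_+-t\le (t-t_-)+1 .
$$
\item[\rm(B)] Let $\{\ell_j\}_{j\in\mathbb Z}$ be integers with $\ell_j\ge L$ and $|\ell_{j+1}-\ell_j|\le1$. Then there is a solution whose successive outbreaks $t_j$ satisfy
$$
t_{j+1}-t_j=\ell_j,\qquad \log x_{t_j-1}=O(1),\qquad
\max_{t_j\le n<t_{j+1}}\log x_n=g\,\ell_j/2+O(1).
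$$
If $\{\ell_j\}$ is periodic, the solution can be taken periodic.
\item[\rm(C)] There is a compact set $\Gamma\subset(0,\infty)^2$ such that every map sufficiently $C^1$-close on $\Gamma$ to the map of (\ref{eq:main}) has a compact invariant subset of $\Gamma$ with positive topological entropy.
\end{itemize}
\end{theorem}

Part (B) with $\ell_j=L+|j|$ gives a short second disproof of the conjecture. Part (A) yields the correct replacement for it, which shows that the rates in (\ref{eq:rates}) are extremal.

\begin{theorem}
\label{th:sharp}
For every solution of (\ref{eq:main}) there is a constant $C$ such that
$$
x_n,\ y_n\le C\,\alpha^{\sqrt{n/2}}\quad(n\ge0),
\qquad\mbox{and}\qquad
\liminf_{n\to\infty}\frac{\log x_n}{n}\ge-\frac g4 .
$$
\end{theorem}

There are also linearly stable motions of arbitrarily large amplitude. A periodic orbit is \emph{elliptic} if its multipliers are non-real and have modulus one.

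\begin{theorem}
\label{th:elliptic}
For every sufficiently large integer $p$, system (\ref{eq:main}) has an elliptic periodic orbit of minimal period $p$.
\end{theorem}

We do not know whether the initial points of unbounded solutions form a set of positive Lebesgue measure.

The proofs rest on the observation that $-\log x_n$ moves like a ball that falls under gravity and rebounds from a soft floor. Because time is discrete, the ball gains or loses speed according to the phase at which it meets the floor. This is a form of Fermi acceleration. Accelerating orbits of a ball on a moving plate go back to Pustyl'nikov \cite{Pust}; see also \cite{Maro}, and see \cite{AZ,DD} for piecewise smooth models. De Simoi \cite{DS} obtained escaping sets of full dimension and elliptic orbits at high energy in another model of this kind. The fixed point argument for Theorem \ref{th:outbreaks}(B) follows the anti-integrable method of Aubry and Abramovici \cite{AA}. None of these results is used below.

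Section \ref{sec:ball} introduces coordinates and recalls two facts about Hausdorff dimension. Section \ref{sec:applications} contains three applications. Example \ref{ex:may} interprets the results for host and parasitoid populations. Example \ref{ex:positive} shows that the convergence results quoted above have no analogue for system (\ref{eq:general}) with positive parameters. Example \ref{ex:k} shows that May's stability criterion for the negative binomial model is not global.

\section{Logarithmic coordinates and the bouncing ball}
\label{sec:ball}

Put $u_n=-\log x_n$, so that $\log y_n=u_{n+1}-u_n$. Since $y_{n+1}/y_n=\gamma+x_{n+1}$, system (\ref{eq:main}) is equivalent to
\begin{equation}
\label{eq:u}
u_{n+1}-2u_n+u_{n-1}=F(u_n),\qquad F(u):=\log(\gamma+e^{-u}).
\end{equation}
This equation is \emph{reversible}: if $\{u_n\}$ is a solution, so is $\{u_{m-n}\}$ for every integer $m$. The \emph{state} at time $n$ is $z_n=(u_n,v_n)$, where $v_n=u_{n-1}-u_n$ is the downward speed. We have $z_{n+1}=T(z_n)$ with
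$$
T(a,b)=(a-b+F(a),\ b-F(a)).
$$
The map $T$ has Jacobian determinant $1$. It is conjugate to the map of (\ref{eq:main}) by the diffeomorphism $(x,y)\mapsto(-\log x,\log((x+\gamma)/y))$. Its fixed point is $(u_*,0)$, where $u_*=-\log(1-\gamma)$ is the zero of the decreasing function $F$. The trace of $DT$ there is $1+\gamma$, so the fixed point is elliptic.

Set $\varphi(u)=F(u)+g=\log(1+\alpha e^{-u})$ and $\chi(u)=F(u)+u=\log(1+\gamma e^u)$. Both functions are positive and have bounded first and second derivatives, and
$$
\varphi(u),\ |\varphi'(u)|\le\alpha e^{-u},\qquad \chi(u),\ \chi'(u)\le e^u .
$$
Equation (\ref{eq:u}) can be written in two ways:
\begin{align}
u_{n+1}-2u_n+u_{n-1}&=-g+\varphi(u_n), \label{eq:flight}\\
u_{n+1}-u_n+u_{n-1}&=\chi(u_n). \label{eq:floor}
\end{align}
For large positive $u_n$, equation (\ref{eq:flight}) is close to free fall. For large negative $u_n$, equation (\ref{eq:floor}) is close to a linear equation of period six, which reverses the motion in three steps. Adding two consecutive instances of (\ref{eq:floor}) gives
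\begin{equation}
\label{eq:three}
u_n+u_{n+3}=\chi(u_{n+1})+\chi(u_{n+2})>0 .
\end{equation}

The speed gained in a rebound will be given by
$$
G(a):=\chi(-a)-F(a)=\log\frac{\gamma+e^a}{1+\gamma e^a}.
$$
The function $G$ is odd, has positive bounded derivative, and has range $(-g,g)$. Put $A=\log(7\alpha)$. Then $t$ is an outbreak exactly when $u_{t-1}\ge-A>u_t$, and its strength is $v_t$. The arithmetic--geometric mean inequality gives
\begin{equation}
\label{eq:GA}
G(A)=\log\frac{\gamma+7\alpha}{8}\ge\frac{3g}4 .
\end{equation}

A rebound of three steps followed by a flight of $N$ steps will be approximated by the map $M_N(a,b)=(a',b')$, where
\begin{equation}
\label{eq:M}
a'=-a+N\Big(b+G(a)-\frac{g(N-1)}2\Big),\qquad b'=g(N-1)-b-G(a).
\end{equation}
We use it on the set
$$
\mathcal D_N=\{(a,b):\ |a|\le gN/3,\ |a'|\le gN/3\}.
$$
By (\ref{eq:M}), both $b$ and $b'$ equal $gN/2+O(1)$ on $\mathcal D_N$.

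We need two standard facts on Hausdorff dimension; see \cite[Chapters 4 and 7]{Falconer}. Let $\sigma>0$.
\begin{itemize}
\item[(H1)] Suppose a Borel probability measure carried by $K\subset\mathbb R$ gives mass $O(r^\sigma)$ to every interval of small length $r$. Then $\dim_HK\ge\sigma$.
\item[(H2)] Suppose $E\subset\mathbb R^2$ meets the line $\mathbb R\times\{c\}$ in a set of dimension at least $\sigma$ for all $c$ in a nondegenerate interval. Then $\dim_HE\ge1+\sigma$.
\end{itemize}

\section{Applications}
\label{sec:applications}

Two of the examples use the following remark. An elliptic periodic orbit persists under $C^1$-small perturbations of the map, with the same minimal period and with complex conjugate multipliers. The squared modulus of these multipliers is the product of the Jacobian determinants along the orbit, computed in any coordinates. Hence \emph{the perturbed orbit is asymptotically stable if the perturbed map strictly decreases area in the coordinates $(\log x,\log y)$.}

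\begin{example}
\label{ex:may}
Outbreaks in May's model with aggregation parameter one.
\rm
After scaling, the negative binomial model of \cite{May} for hosts $H_n$ and parasitoids $P_n$ is
\begin{equation}
\label{eq:may}
H_{n+1}=\alpha H_n\Big(1+\frac{P_n}k\Big)^{-k},\qquad
P_{n+1}=H_n\Big[1-\Big(1+\frac{P_n}k\Big)^{-k}\Big].
\end{equation}
For $k=1$ the substitution $H=(1+\alpha x)/y$, $P=\alpha x$ turns (\ref{eq:may}) into (\ref{eq:main}). Since $H_n>P_{n+1}$, Theorem \ref{th:unbounded} gives solutions in which both populations are unbounded, for every growth rate $\alpha>1$.

Theorem \ref{th:outbreaks}(B) supplies other kinds of behavior. If $\ell_j\to\infty$ slowly enough, then $P_n$ is unbounded but eventually lies below any prescribed sequence tending to infinity. If $\liminf\ell_j=L$ and $\limsup\ell_j=\infty$, the solution is unbounded but returns infinitely often to a fixed compact subset of $(0,\infty)^2$. The existence of these solutions also shows that the model has no invariant and no Lyapunov function with compact sublevel sets.
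\end{example}

\begin{example}
\label{ex:positive}
A rational system with twelve positive parameters.
\rm
By scaling we may assume $\beta_1=C_1=\beta_2=A_2=1$ in (\ref{eq:general}). Let $\gamma_2=\gamma\in(0,1)$.

\begin{theorem}
For every $m\ge1$ there is $\varepsilon>0$ such that the following hold whenever $\alpha_1,\gamma_1,A_1,B_1,\alpha_2,B_2,C_2\in(0,\varepsilon)$.
\begin{itemize}
\item[\rm i.] System (\ref{eq:general}) has exactly one equilibrium in $[0,\infty)^2$, and it is asymptotically stable.
\item[\rm ii.] It has $m$ asymptotically stable periodic orbits with distinct minimal periods greater than two.
\item[\rm iii.] It has a compact invariant set with positive topological entropy.
\end{itemize}
\end{theorem}

\begin{proof}
Consider the Jacobian matrix of the map in the coordinates $(\log x,\log y)$. Each row is a difference of two interior points of the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$. It therefore lies in the interior of the hexagon with vertices $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. The determinant of any two of these vertices is $0$ or $\pm1$. By bilinearity, the Jacobian determinant has modulus less than one.

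As $\varepsilon\to0$, the map tends to that of (\ref{eq:main}) in $C^1$ on compact subsets of $(0,\infty)^2$. The remark above and Theorem \ref{th:elliptic} give ii and an asymptotically stable equilibrium near $(1-\gamma,1)$. Theorem \ref{th:outbreaks}(C) gives iii.

It remains to prove uniqueness. An equilibrium satisfies
$$
x(y-1+A_1+B_1x)=\alpha_1+\gamma_1y,\qquad y(1-\gamma+B_2x+C_2y)=\alpha_2+x .
$$
Let $\varepsilon$ be small. The second equation gives $x\ge(1-\gamma)y-\varepsilon$. If $y\ge2$, then $x\ge1-\gamma$, whereas the first equation gives $x\le3\varepsilon$. So $y<2$, and the second equation gives $x\le3$. The first then gives $y>1-4\varepsilon$, whence $x\ge(1-\gamma)/2$. Thus all equilibria lie in a fixed compact subset of $(0,\infty)^2$. They tend to $(1-\gamma,1)$ as $\varepsilon\to0$, and the implicit function theorem shows that there is only one.
\end{proof}
\end{example}

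\begin{example}
\label{ex:k}
May's model with aggregation parameter less than one.
\rm
May \cite{May} showed that the positive equilibrium of (\ref{eq:may}) is locally stable for $0<k<1$. See \cite{Jamieson} for other work on the global behavior of this model.

\begin{theorem}
For every $\alpha>1$ and $m\ge1$ there is $k_0<1$ such that, for $k_0<k<1$, system (\ref{eq:may}) has $m$ asymptotically stable periodic orbits other than the equilibrium, and a compact invariant set with positive topological entropy.
\end{theorem}

\begin{proof}
Put $Z=P/k$. The Jacobian determinant in the coordinates $(\log H,\log P)$ is
$$
\frac{kZ(1+Z)^{k-1}}{(1+Z)^k-1}.
$$
For $0<k<1$ it lies in $(0,1)$, by strict concavity of $(1+Z)^k$. Let $k\to1$ and apply the remark, Theorem \ref{th:elliptic} and Theorem \ref{th:outbreaks}(C).
\end{proof}
\end{example}

\section{Proof of the main results}
\label{sec:proofs}

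We begin with three lemmas on a solution of (\ref{eq:u}) with $z_0=(a,b)$. Derivatives are taken with respect to $(a,b)$.

\begin{lemma}
\label{lem:rebound}
Suppose $m:=b-|a|\ge1$. Then $u_1$ and $u_2$ lie between $-b-g$ and $-m+O(1)$, and the smaller of them is $-b+O(1)$. Moreover,
$$
u_3=-a+O(e^{-m}),\qquad u_4-u_3=b+G(a)+O(e^{-m}),
$$
and the first derivatives of both remainders are $O(e^{-m})$.
\end{lemma}

\begin{proof}
From (\ref{eq:floor}) and (\ref{eq:three}),
\begin{align*}
u_1&=\chi(a)-b, & u_2&=F(a)-b+\chi(u_1),\\
u_3&=-a+\chi(u_1)+\chi(u_2), & u_4-u_3&=b-F(a)-\chi(u_1)+\chi(u_3).
\end{align*}
Both $\chi(a)$ and $F(a)$ lie between $-g$ and $|a|+\log2$, and one of them is at most $\log 2$. This gives the bounds on $u_1$ and $u_2$. Their derivatives are $O(1)$, so $\chi(u_1)$ and $\chi(u_2)$ are $O(e^{-m})$ together with their derivatives. The same is then true of $\chi(u_3)-\chi(-a)$, because $\chi'$ and $\chi''$ are bounded.
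\end{proof}

Define the parabola
$$
w_i=-a+i\,(b+G(a))-g\,i(i-1)/2 .
$$
With this notation, $M_N(a,b)=(w_N,\,w_{N-1}-w_N)$.

\begin{lemma}
\label{lem:cycle}
For all large $N$ and all $(a,b)\in\mathcal D_N$ the following statements hold.
\begin{itemize}
\item[\rm i.] $T^{N+3}=M_N+E_N$, where $E_N$ and its first derivatives are $O(e^{-gN/7})$ at $(a,b)$. Also $u_{3+i}=w_i+O(e^{-gN/7})$ for $0\le i\le N$.
\item[\rm ii.] $u_i\ge gN/7$ for $4\le i\le N+2$, and $\max_{0\le i\le N+3}u_i=gN^2/8+O(N)$.
\item[\rm iii.] Exactly one of the times $0,\ldots,N+2$ is an outbreak. It is $0$ if $a<-A$, and $1$ otherwise. Its strength is $b+O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\omega=e^{-gN/6}$. Since $b-|a|\ge gN/6-O(1)$, the remainders in Lemma \ref{lem:rebound} are $O(\omega)$. Summing (\ref{eq:flight}) twice gives
\begin{equation}
\label{eq:sum}
u_{3+i}=w_i+R_i+\sum_{l=1}^{i-1}(i-l)\,\varphi(u_{3+l}),\qquad 0\le i\le N,
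\end{equation}
where $R_i$ and its derivatives are $O(N\omega)$. We have
$$
w_i=-a\,(1-i/N)+a'\,i/N+g\,i(N-i)/2 ,
$$
so $w_i\ge gN/6-g/2$ for $1\le i\le N-1$. Because $\varphi>0$, it follows from (\ref{eq:sum}) that $u_{3+i}\ge gN/6-O(1)$ for these $i$. Hence $\varphi$ and $\varphi'$ are $O(\omega)$ at all points that occur in the sum, and $u_{3+i}-w_i=O(N^2\omega)$.

Let $X=\max_{0\le i\le N}|\nabla u_{3+i}|$. Differentiating (\ref{eq:sum}) gives $X\le O(N)+O(N^2\omega)X$. So $X=O(N)$, and $\nabla(u_{3+i}-w_i)=O(N^3\omega)$. This proves i and ii.

For iii, note that $u_{-1}=a+b>0$, that $u_1,u_2<-A$, and that $u_4,\ldots,u_{N+2}>0$. This locates the outbreak. Its strength is $b$ if $a<-A$. Otherwise it is $b-F(a)$, and $F$ is bounded on $[-A,\infty)$.
\end{proof}

\begin{lemma}
\label{lem:next}
If $b$ is large enough and $|a|\le0.6\,b$, then $(a,b)\in\mathcal D_N$ for some $N=2b/g+O(1)$ such that $v_{N+3}=b+O(1)$ and $|u_{N+3}|\le v_{N+3}/2+g$.
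\end{lemma}

\begin{proof}
Let $N$ be the least $i\ge1$ with $w_i\le(w_{i-1}-w_i)/2$. It exists because $3w_i-w_{i-1}\to-\infty$, and $N\ge2$ because $3w_1-w_0>0$. For $(a',b')=M_N(a,b)$, the choice of $N$ gives
$$
a'\le b'/2,\qquad a'+b'=w_{N-1}>(w_{N-2}-w_{N-1})/2=(b'-g)/2 .
$$
Thus $b'>-g/2$ and $|a'|\le(b'+g)/2$. Since $b+b'\le gN$, we get $|a+a'|\le0.6\,gN+g$. By (\ref{eq:M}), $b$ and $b'$ equal $gN/2+O(1)$. Hence $N$ is large and $|a|,|a'|\le0.3\,gN+O(1)\le gN/3$. Lemma \ref{lem:cycle} finishes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:unbounded}}.
Fix $0<\sigma<\beta<1$. In this proof constants may also depend on $\beta$. We construct solutions whose successive flights last $J,J+1,J+2,\ldots$ steps, for a large $J$.

At the start of the cycle with $N=j$, replace the coordinate $b$ by $\delta=b-gj/2+5g/4$. Put
$$
h(a)=g-G(a)=\log\frac{\alpha+e^a}{\gamma+e^a}.
$$
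Both $h(a)$ and $-h'(a)$ are positive and asymptotic to $(\alpha-\gamma)e^{-a}$ as $a\to+\infty$. In the new coordinates, with index $j$ in the domain and $j+1$ in the range, $M_j$ becomes
\begin{equation}
\label{eq:beam}
\delta'=h(a)-\delta,\qquad a'=-a+j\,(g/4-\delta').
\end{equation}
Let $\Phi_j$ be $T^{j+3}$ in the same coordinates. Set
$$
\varepsilon_j=j^{-\beta},\qquad W_j=\{a:\varepsilon_j\le h(a)\le6\varepsilon_j\},\qquad
\mathcal B_j=W_j\times[0,3\varepsilon_j].
$$
The interval $W_j$ lies within $O(1)$ of $\beta\log j$, and its length tends to $\log6>1$. A \emph{crossing} of $\mathcal B_j$ is a $C^1$ path $\zeta:I\to\mathcal B_j$, defined on a compact interval, whose first coordinate maps $I$ onto $W_j$. Tangent vectors are measured by $\|(\dot a,\dot\delta)\|_j=\max\{|\dot a|,|\dot\delta|/\varepsilon_j\}$. We shall repeatedly use the fact that if the range of a continuous function on an interval contains a compact interval $W$, then some compact subinterval is mapped onto $W$.

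\begin{claim}
There are $c,C>0$ such that the following holds for all large $j$ and every crossing $\zeta:I\to\mathcal B_j$. For at least $cj^\beta$ positive integers $k\le gj^\beta$ there are pairwise disjoint compact intervals $I_k\subset I$ such that
\begin{itemize}
\item[\rm a.] $\zeta_k:=\Phi_{j+k-1}\circ\cdots\circ\Phi_j\circ\zeta|_{I_k}$ is a crossing of $\mathcal B_{j+k}$;
\item[\rm b.] $\|\dot\zeta_k\|_{j+k}\le Cj\,\|\dot\zeta\|_j$ on $I_k$;
\item[\rm c.] for $0\le i<k$, the state reached from $\zeta(I_k)$ after $i$ of these maps lies in $\mathcal D_{j+i}$.
\end{itemize}
\end{claim}

\begin{proof}
Write $\varepsilon=\varepsilon_j$, $U=j\varepsilon=j^{1-\beta}$, $\zeta=(a,\delta)$ and $\lambda=h(a)-\delta$. Along the crossing, $\lambda$ takes a value at most $\varepsilon$ and a value at least $3\varepsilon$. Restrict $\zeta$ to a subinterval that $\lambda$ maps onto $[\varepsilon,2\varepsilon]$.

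We first study the orbit of (\ref{eq:beam}) with $h$ omitted after the first step. It is given by
$$
\hat a_0=a,\qquad \hat\delta_{i+1}=(-1)^i\lambda,\qquad
\hat a_{i+1}=-\hat a_i+(j+i)(g/4-\hat\delta_{i+1})\qquad(i\ge0).
$$
Consequently
\begin{align}
\hat a_{i+2}-\hat a_i&=g/4+(-1)^i(2j+2i+1)\lambda, \label{eq:twostep}\\
\hat a_k&=-a+\frac g4\Big(j+\frac{k-1}2\Big)-k\Big(j+\frac{k-1}2\Big)\lambda\qquad(k\mbox{ odd}). \label{eq:odd}
\end{align}
By (\ref{eq:twostep}), the even-indexed terms increase, and the odd-indexed terms decrease, by at least $U$ at a time.

Take any odd $k$ with $g/(7\varepsilon)\le k\le g/(5\varepsilon)$. There are at least $cj^\beta$ of these, and $k=o(j)$. By (\ref{eq:odd}),
$$
\hat a_k\ge(g/20-o(1))\,j\quad\mbox{where }\lambda=\varepsilon,
\qquad \hat a_k<0\quad\mbox{where }\lambda=2\varepsilon .
$$
So there is a compact subinterval $I_k'$ that $\hat a_k$ maps onto the closed $1$-neighborhood of $W_{j+k}$. On $I'_k$ we have $\hat a_k=\beta\log j+O(1)$. Since distinct odd-indexed terms differ by at least $U$, the intervals $I_k'$ are pairwise disjoint. On $I'_k$ we also have
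\begin{equation}
\label{eq:room}
\hat a_i\ge U\quad(1\le i<k),\qquad 0<\hat a_i\le0.3\,gj\quad(0\le i\le k).
\end{equation}
The lower bounds follow from the monotonicity just noted and from $\hat a_0,\hat a_k>0$. The upper bound then follows from $\hat a_i+\hat a_{i+1}=(j+i)(g/4+O(\varepsilon))$.

Now compare this orbit with the true orbit on $I_k'$. The initial state lies in $\mathcal D_j$, so the first step has error $O(e^{-gj/7})$. Let $1\le i<k$, and suppose the true state after $i$ steps is within $1/j$ of $(\hat a_i,\hat\delta_i)$. By (\ref{eq:room}), $h$ and $h'$ are $O(e^{-U})$ there and the state lies in $\mathcal D_{j+i}$. By Lemma \ref{lem:cycle}, at this state $\Phi_{j+i}$ differs from the affine map
$$
(a,\delta)\mapsto(-a+(j+i)(g/4+\delta),\,-\delta)
$$
by $O(je^{-U})$, and so do the first derivatives. The linear parts of these affine maps are triangular with diagonal entries $-1$. Any product of at most $k$ consecutive ones has norm $O(j^2)$. The accumulated error is therefore $O(j^4e^{-U})$, which is less than $1/j$. By induction the assumption holds at every step, and c follows.

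The same bound on products shows that the error in the derivative is at most a fixed power of $j$ times $e^{-U}$. Thus the true state after $k$ steps is
$$
(\hat a_k,\lambda)+O(e^{-U/2}),
$$
and the derivatives of the remainder with respect to the initial state are also $O(e^{-U/2})$.

The second coordinate of this state lies in $[0,3\varepsilon_{j+k}]$, because $\varepsilon_{j+k}/\varepsilon\to1$. The range of the first coordinate on $I'_k$ contains $W_{j+k}$. Choosing $I_k\subset I_k'$ that is mapped onto $W_{j+k}$ gives a. Finally, $h'=O(\varepsilon)$ on $W_j$, so $|\dot\lambda|=O(\varepsilon)\|\dot\zeta\|_j$. By (\ref{eq:odd}) and $k\varepsilon=O(1)$, the derivative of $\hat a_k$ along the path is $O(j)\|\dot\zeta\|_j$. This gives b.
\end{proof}

Choose $J$ so large that, for all $j\ge J$, the claim holds, $|W_j|\ge1$, $Cj\ge2$ and $cj^\beta\ge(Cj)^\sigma$. Fix $\delta\in[0,3\varepsilon_J]$. Apply the claim to the crossing $a\mapsto(a,\delta)$, $a\in W_J$, then to each crossing it produces, and so on. We obtain a tree of compact subintervals of $W_J$ in which each generation is finite and pairwise disjoint. Let $K_\delta$ be the set of points that belong to an interval of every generation. Distributing the mass of each interval equally among its children defines a Borel probability measure $\mu$ on $K_\delta$.

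An interval $I$ of generation $q$ comes with indices $J=j_0<\cdots<j_q$, and its image is a crossing of $\mathcal B_{j_q}$. Put $\rho(I)=\prod_{i<q}(Cj_i)^{-1}$. By b and the choice of $J$,
$$
|I|\ge\rho(I),\qquad \mu(I)\le\rho(I)^\sigma,\qquad \rho(I)\le2^{-q}.
$$
From $j_{i+1}\le j_i+gj_i^\beta$ we get $j_q^{1-\beta}\le J^{1-\beta}+gq$. Hence, given $\tau\in(0,\sigma)$, every child $I'$ of an interval $I$ of sufficiently high generation satisfies
$$
\rho(I')=\rho(I)/(Cj_q)\ge\rho(I)^{1+\tau}.
$$
For small $r$, consider the intervals $I$ of the tree with $\rho(I)\le r$ whose parent has $\rho>r$. They are disjoint and cover $K_\delta$. Each has length at least $r^{1+\tau}$ and mass at most $r^\sigma$. An interval of length $r$ meets at most $r^{-\tau}+2$ of them, so its mass is at most $3r^{\sigma-\tau}$. By (H1), and since $\tau$ is arbitrary, $\dim_HK_\delta\ge\sigma$. By (H2), the set $\mathcal K=\{(a,\delta):0\le\delta\le3\varepsilon_J,\ a\in K_\delta\}$ has dimension at least $1+\sigma$.

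Consider a solution that starts in $\mathcal K$, and put $n_j=\sum_{i=J}^{j-1}(i+3)$. By c, $z_{n_j}\in\mathcal D_j$ for all $j\ge J$. With constants depending on $J$, we have $j=\sqrt{2n_j}+O(1)$, and so
$$
v_{n_j}=gj/2+O(1)=g\sqrt{n_j/2}+O(1).
$$
By Lemma \ref{lem:rebound}, both $\max\{\log x_{n_j+1},\log x_{n_j+2}\}$ and $\log y_{n_j+3}$ equal $v_{n_j}+O(1)$. By Lemma \ref{lem:cycle}, the maximum of $u_n$ over $n_j\le n\le n_{j+1}$ is $gj^2/8+O(j)\sim gn_j/4$. This proves (\ref{eq:rates}). The same two lemmas give $\max\{|u_n|,|u_{n+1}|\}\ge gj/7$ for $n_j\le n<n_{j+1}$, so each compact set is visited only finitely often.

Thus $\mathcal E$ contains a diffeomorphic image of $\mathcal K$. Letting $\sigma\to1$ completes the proof.
\hfill$\Box$\bigskip

\noindent{\bf Proof of Theorem \ref{th:outbreaks}}.
(A) Let $t$ be an outbreak of large strength $s$. Call $n$ an \emph{entry} if
$$
v_n=s+O(1)\qquad\mbox{and}\qquad |u_n|\le v_n/2+O(1).
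$$
Lemma \ref{lem:next} applies at an entry and produces a later entry. We use it only a bounded number of times.

One of $t-1$ and $t$ is an entry. Indeed, if $u_{t-1}>s/2$, then $-s/2<u_t<0$ and $v_t=s$. Otherwise $-A\le u_{t-1}\le s/2$ and $v_{t-1}=s+F(u_{t-1})=s+O(1)$. Call this entry $n$.

By Lemma \ref{lem:rebound}, the reversed solution $\tilde u_i=u_{n+3-i}$ has an entry at $0$. By Lemmas \ref{lem:next} and \ref{lem:cycle}, it has another at some time $\tilde N+3$, and $\tilde u_i>0$ for $4\le i\le\tilde N+2$. Apply Lemma \ref{lem:rebound} at this second entry and reverse time again. We find that $m=n-\tilde N-3$ is an entry of the original solution, and that $u_i>0$ for $m+4\le i\le n-1$. By Lemma \ref{lem:cycle}(iii), there is exactly one outbreak in $[m,m+3]$, and it is the last outbreak $t_-$ before $t$.

Starting from $n_{-1}=m$, Lemma \ref{lem:next} gives entries $n_{-1},n_0,n_1$ and integers $N_i=2s/g+O(1)$ with
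$$
z_{n_i}=(a_i,b_i)\in\mathcal D_{N_i},\qquad n_{i+1}=n_i+N_i+3 .
$$
Let $e_i=1$ if $a_i<-A$, and $e_i=0$ otherwise. By Lemma \ref{lem:cycle}(iii), the times $n_i+1-e_i$ for $i=-1,0,1$ are consecutive outbreaks of strength $s+O(1)$. So they are $t_-,t,t_+$. This proves everything in (A) except the last inequality.

Let $d=(t_+-t)-(t-t_-)$, so that $d=N_0-N_{-1}-e_1+2e_0-e_{-1}$. By (\ref{eq:M}) and Lemma \ref{lem:cycle}, up to errors $O(e^{-s/4})$,
$$
b_0+G(a_0)=\frac{g(N_0-1)}2+\frac{a_0+a_1}{N_0},\qquad
b_0=\frac{g(N_{-1}-1)}2-\frac{a_{-1}+a_0}{N_{-1}} .
$$
Subtract, and put $\nu=1/N_0+1/N_{-1}$. Then
$$
\frac{gd}2=G(a_0)+ge_0-a_0\nu-\Big[\frac{a_1}{N_0}+\frac{ge_1}2\Big]-\Big[\frac{a_{-1}}{N_{-1}}+\frac{ge_{-1}}2\Big]+O(e^{-s/4}).
$$
The first bracket is positive if $e_1=1$, since $|a_1|/N_0\le g/3+o(1)$. It is at least $-A/N_0$ if $e_1=0$. The second bracket is treated in the same way. Therefore
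$$
gd/2\le G(a_0)+ge_0+(A-a_0)\nu+O(e^{-s/4}).
$$
The right side is less than $g$ for large $s$ in each of three cases.
\begin{itemize}
\item If $a_0\ge A+1$, it is at most $g-\nu+O(e^{-s/4})$, and $\nu\sim g/s$.
\item If $-A\le a_0<A+1$, it is at most $G(A+1)+o(1)$.
\item If $a_0<-A$, it is at most $-3g/4+g+2g/3+o(1)$, by (\ref{eq:GA}).
\end{itemize}
Hence the integer $d$ is less than $2$, as required.

\medskip
(B) Put $N_j=\ell_j-3$. We seek states $(a_j,b_j)$ with $T^{N_j+3}(a_j,b_j)=(a_{j+1},b_{j+1})$ for all $j$. As unknowns we take
$$
\xi_j=b_j-g(N_{j-1}-1)/2,\qquad \eta_j=G(a_j)-g(N_j-N_{j-1})/2,
$$
subject to $|\xi_j|,|\eta_j|\le g/10$. Then $|G(a_j)|\le0.6\,g$. By (\ref{eq:GA}), $|a_j|<A$, and $a_j$ is a Lipschitz function of $\eta_j$ with a uniform constant. The first coordinate of $M_{N_j}(a_j,b_j)$ is $-a_j+N_j(\xi_j+\eta_j)$, so $(a_j,b_j)\in\mathcal D_{N_j}$ if $L$ is large.

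Write $E_{N_j}(a_j,b_j)=(E_j^{(1)},E_j^{(2)})$. The equations to be solved are
$$
a_{j+1}=-a_j+N_j(\xi_j+\eta_j)+E_j^{(1)},\qquad \xi_{j+1}=-(\xi_j+\eta_j)+E_j^{(2)} .
$$
With $r_j=(a_j+a_{j+1}-E_j^{(1)})/N_j$, they are equivalent to
\begin{equation}
\label{eq:fixed}
\xi_j=E_{j-1}^{(2)}-r_{j-1},\qquad \eta_j=r_j+r_{j-1}-E_{j-1}^{(2)}\qquad(j\in\mathbb Z).
\end{equation}
By Lemma \ref{lem:cycle}, the right sides are $O(1/L)$ and have Lipschitz constant $O(1/L)$ in the supremum norm. For large $L$ they define a contraction of the closed ball of radius $g/10$ in $\ell^\infty(\mathbb Z,\mathbb R^2)$ into itself. Its fixed point gives a solution of (\ref{eq:u}) with $z_{n_j}=(a_j,b_j)$, where $n_0=0$ and $n_{j+1}-n_j=\ell_j$.

By Lemma \ref{lem:cycle}(iii), the outbreaks of this solution are the times $t_j=n_j+1$. The estimates in (B) follow from $|a_j|<A$ and Lemmas \ref{lem:rebound} and \ref{lem:cycle}. If $\{\ell_j\}$ is periodic, then so is the fixed point, by uniqueness.

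\medskip
(C) Fix a large $N$, and consider only sequences with $N_j\in\{N,N+1\}$. The states allowed in (B) then lie in finitely many compact sets. Let $\Gamma$ be a compact neighborhood of the first $N+5$ iterates of these sets, including the sets themselves. Replacing $T$ by a map sufficiently $C^1$-close to it on $\Gamma$ changes the functions $E_j$ by an arbitrarily small amount in $C^1$. So (\ref{eq:fixed}) remains a contraction, and every such sequence is realized by a full orbit in $\Gamma$. The closure of the union of these orbits is compact and invariant.

Suppose two sequences first differ, among the indices $j\ge0$, at $j=i$. At time $n_i+N+4$, the first coordinate of one orbit is $-gN/2+O(1)$, and that of the other lies in $(-A,A)$. Hence for every $m$ there are $2^m$ orbits that are pairwise $1$-separated by time $m(N+4)$. The entropy is therefore at least $(\log2)/(N+4)$.
\hfill$\Box$\bigskip

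\noindent{\bf Proof of Theorem \ref{th:sharp}}.
Here constants may depend on the solution. Let $t_1<t_2<\cdots$ be its positive outbreaks, of which there may be finitely many or none. Let $s_j$ be their strengths and put $\ell_j=t_{j+1}-t_j$.

Suppose $s_j\ge V$, and let $i\ge1$ be the least index with $s_i,\ldots,s_j\ge V$. By Theorem \ref{th:outbreaks}(A), either $i=1$ or $s_i\le V+O(1)$. So $\ell_i\le L_1$ for an integer $L_1$ independent of $j$. The terms $\ell_i,\ldots,\ell_j$ increase by at most one at a time. Every integer in $[L_1,\ell_j-1]$ therefore occurs among $\ell_i,\ldots,\ell_{j-1}$, and
$$
t_j\ge\ell_j(\ell_j-1)/2-O(1).
$$
Since $s_j=g\ell_j/2+O(1)$, we obtain $s_j\le g\sqrt{t_j/2}+O(1)$. This bound is trivial when $s_j<V$.

If $n\ge3$ and $u_n<-A$, then $u_{n-3}>A$ by (\ref{eq:three}). So there is an outbreak $t_j\in\{n-2,n-1,n\}$. If $s_j<V$, then $z_{t_j}$ lies in a fixed bounded set and $u_n=O(1)$. If $s_j\ge V$, Lemma \ref{lem:rebound} applied at the entry $t_j-1$ or $t_j$ gives $-u_n\le s_j+O(1)$. In all cases
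$$
\log x_n=-u_n\le g\sqrt{n/2}+O(1).
$$

Put $d_n=\log y_n=u_{n+1}-u_n$. If $u_n\ge u_*$, then $d_n\le d_{n-1}$ by (\ref{eq:u}). If $u_n<u_*$, then $d_n\le\chi(u_*)-u_{n-1}$ by (\ref{eq:floor}). By induction, $d_n\le g\sqrt{n/2}+O(1)$.

Finally, let $0<g'<g$, and choose $B\ge u_0$ with $F\le-g'$ on $[B,\infty)$. Suppose $u_n>B$, and let $m<n$ be the last time with $u_m\le B$. Then $d_m>0$ and $d_{m+i}\le d_m-ig'$ for $0\le i<n-m$. Hence
$$
u_n\le B+d_m+d_m^2/(2g').
$$
It follows that $\limsup u_n/n\le g^2/(4g')$. Let $g'\to g$.
\hfill$\Box$\bigskip

\noindent{\bf Proof of Theorem \ref{th:elliptic}}.
Put $N=p-3$. For $|\sigma-gN/4|\le g/100$, let $\kappa=e^{-\sigma}$ and consider the solution with
$$
u_0=-2\sigma,\qquad u_1=u_{-1}=-\sigma+\chi(-2\sigma)/2 .
$$
These values satisfy (\ref{eq:floor}) at $n=0$, and $u_{-n}=u_n$ by reversibility. We have $u_2=\sigma+O(\kappa)$ and $u_3-u_2=2\sigma-g+O(\kappa)$. So $z_{-2}=(a,b)$ satisfies
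$$
a=\sigma+O(\kappa),\qquad b+G(a)=2\sigma+O(\kappa),\qquad a'=\sigma+(N-1)(2\sigma-gN/2)+o(1).
$$
In particular $z_{-2}\in\mathcal D_N$. For $m=\lfloor(p-1)/2\rfloor$, Lemma \ref{lem:cycle} gives
$$
u_{p-m}-u_m=w_{p-m-1}-w_{m-1}+o(1)=(p-2m)(2\sigma-gN/2)+o(1).
$$
This changes sign as $\sigma$ varies, so $u_{p-m}=u_m$ for some $\sigma$. For this $\sigma$, the solutions $\{u_n\}$ and $\{u_{p-n}\}$ agree at $n=m$ and $n=m+1$, and hence everywhere. Together with $u_{-n}=u_n$, this shows that the solution has period $p$. The period is minimal, since there is exactly one outbreak in each period.

The variational equation is
$$
\xi_{n+1}=(2-q_n)\xi_n-\xi_{n-1},\qquad q_n=-F'(u_n)=\frac1{1+\gamma e^{u_n}} .
$$
By Lemma \ref{lem:cycle}(ii), $F(u_n)<0$ for $3\le n\le p-3$. So the sequence is concave there, and $u_n\ge u_3=u_{p-3}=3\sigma+O(1)$. Thus, up to errors $O(\kappa^2)$,
$$
q_0=1,\qquad q_{\pm1}=1-\gamma\kappa,\qquad q_{\pm2}=\alpha\kappa,\qquad q_n=0\quad(3\le n\le p-3).
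$$
One step acts on the vector $(\xi_n,\xi_n-\xi_{n-1})$ by the matrix $SK(q_n)$, where
$$
S=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad K(q)=\begin{pmatrix}1&0\\-q&1\end{pmatrix}.
$$
The monodromy matrix based at time $-2$ is therefore $S^{p-4}Q+O(p^3\kappa^2)$, with
$$
Q=K(q_2)\,SK(q_1)\,SK(q_0)\,SK(q_{-1})\,SK(q_{-2}).
$$
Its trace is ${\rm tr}\,Q+(p-4)Q_{21}+O(p^3\kappa^2)$. Since $(SK(1))^3=-I$, we have $Q=-S+O(\kappa)$, and so ${\rm tr}\,Q=-2+O(\kappa)$.

The entry $Q_{21}$ equals $\xi_3-\xi_2$ for the solution with $\xi_{-3}=\xi_{-2}=1$. Up to errors $O(\kappa^2)$, this solution is
\begin{gather*}
\xi_{-1}=1-\alpha\kappa,\qquad \xi_0=(\gamma-\alpha)\kappa,\qquad \xi_1=-1+\gamma\kappa,\\
\xi_2=-1+(\alpha-\gamma)\kappa,\qquad \xi_3=-1+3(\alpha-\gamma)\kappa .
\end{gather*}
Hence the trace of the monodromy matrix is
$$
-2+2(\alpha-\gamma)\,p\,\kappa+O(\kappa)+O(p^3\kappa^2).
$$
Since $\alpha>\gamma$ and $\kappa$ is exponentially small in $p$, the trace lies in $(-2,2)$ for large $p$. The determinant is $1$, so the orbit is elliptic.
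\hfill$\Box$

\end{document}
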